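# A short proof of Vasiu's reconstruction theorem for latticed $F$-isocrystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We work over an algebraically closed field $k$ of characteristic $p>0$. Let $(M,\phi,G)$ be a latticed $F$-isocrystal with a group over $k$, where $G$ is the unit group of an algebra $\mathfrak g$. Vasiu proved that its isomorphism number $n_G$ is at most its level torsion $\ell_G$, with equality if $G=\mathbf{GL}_M$ and $(M,\phi)$ is a direct sum of isoclinic objects. We give a short proof of both assertions, in which the isoclinic hypothesis is not needed. A dimension count replaces the equation $h^{-1}\phi(h)=g$ by the additive equation $\phi(u)-u=x$, and the latter is settled by linear independence of characters. We also recover the classification of minimal $p$-divisible groups.

**Contents**

1. Introduction
2. Preliminaries
3. The proof of the Main Theorem A
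4. On the Main Theorem B

References

## 1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Consider a $p$-divisible group $D$ over $k$ of codimension $c$, dimension $d$, and height $r=c+d>0$. For large $n$, the truncation $D[p^n]$ determines $D$ among the $p$-divisible groups with the same $c$ and $d$. The least such $n\ge 0$ is denoted by $n_D$. In [Va2], Vasiu bounded $n_D$ by a number $\ell_D$ that is computed from the Dieudonné module of $D$ by linear algebra. Our goal is a short proof of his theorem, in its original setting of latticed $F$-isocrystals with a group.

**1.1. Latticed $F$-isocrystals.** We write $W=W(k)$ for the Witt ring of $k$ and $\sigma$ for its Frobenius automorphism. We fix a *latticed $F$-isocrystal* $(M,\phi)$: a free $W$-module $M$ of finite rank $r>0$, together with a $\sigma$-linear bijection $\phi$ of $M[\frac1p]$. The rule $\phi(x):=\phi\circ x\circ\phi^{-1}$ defines a $\sigma$-linear ring automorphism of $\operatorname{End}(M[\frac1p])$. Our standing hypothesis is that of [Va2, 1.1.1].

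**1.1.1. Assumption.** *We are given a unital $W$-subalgebra $\mathfrak g$ of $\operatorname{End}(M)$ which is a direct summand as a $W$-module, and $L:=\mathfrak g[\frac1p]$ satisfies $\phi(L)=L$. The group scheme of units of $\mathfrak g$ is denoted by $G$; thus $G(W)=\mathfrak g^\times$.*

We call $g\in\mathfrak g^\times$ *$\phi$-trivial* if $g=h^{-1}\phi(h)$ for some $h\in\mathfrak g^\times$. This equation says that $h$ is an isomorphism from $(M,g\phi)$ to $(M,\phi)$. The *isomorphism number* $n_G$ is the least $n\ge0$ such that all elements of $\mathfrak g^\times\cap(1+p^n\mathfrak g)$ are $\phi$-trivial. Its existence will follow from the proof.

**1.2. Level modules and torsions.** Let $L=L_+\oplus L_0\oplus L_-$ be the decomposition of $(L,\phi)$ into its parts of positive, zero, and negative slopes. We write $x=x_++x_0+x_-$ accordingly. Put
$$O_+:=\bigcap_{i\ge0}\phi^{-i}(\mathfrak g\cap L_+),\qquad O_0:=\bigcap_{i\ge0}\phi^{-i}(\mathfrak g\cap L_0),\qquad O_-:=\bigcap_{i\ge0}\phi^{i}(\mathfrak g\cap L_-).$$
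The *level module* is $O:=O_+\oplus O_0\oplus O_-\subseteq\mathfrak g$. As $\mathfrak g=L\cap\operatorname{End}(M)$, it is the module $O_G$ of [Va2, Subsect. 1.2].

A two-sided ideal of $\mathfrak g$ is *topologically nilpotent* if one of its powers lies in $p\mathfrak g$. The *level torsion* $\ell_G$ is the least $\ell\ge0$ with $p^\ell\mathfrak g\subseteq O$, with one exception: if $O=\mathfrak g$ and the two-sided ideal generated by $O_+\oplus O_-$ is not topologically nilpotent, one sets $\ell_G:=1$.

**1.3. Main Theorem A.** *Under Assumption 1.1.1 the following two statements hold.*

**(a)** *We have $n_G\le\ell_G\le\max\{1,n_G\}$.*

**(b)** *We have $n_{\mathbf{GL}_M}=\ell_{\mathbf{GL}_M}$.*

The Main Theorem A of [Va2] consists of the first inequality of (a), and of (b) for direct sums of isoclinic latticed $F$-isocrystals. In Section 3 we deduce (a) and (b) from the following criterion.

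**1.3.1. Theorem.** *Let $\mathfrak a$ be a topologically nilpotent two-sided ideal of $\mathfrak g$ that contains a power of $p$. Then the following are equivalent:*

**(i)** *every element of $1+\mathfrak a$ is $\phi$-trivial;*

**(ii)** *$\mathfrak a\subseteq(\phi-1)(\mathfrak g)$;*

**(iii)** *$\mathfrak a\subseteq O$.*

**1.3.2. Relation to earlier work.** Vasiu obtains $n_G\le\ell_G$ by successive approximation along filtrations by subalgebras [Va2, Subsects. 3.1–3.4]. His proof of the reverse inequality is separate, and ends with an extension of scalars to an algebraic closure of $k((X))$ [Va2, Subsect. 3.5].

Part (b) without the isoclinic hypothesis is also known. It is due to Lau, Nicole, and Vasiu for $p$-divisible groups [LNV, Thm. 1.6] and to Xiao for $F$-crystals [Xi, Thm. 1.2]; their conventions differ from ours in the ordinary case. These proofs concern $G=\mathbf{GL}_M$. They rest on the study, begun by Gabber and Vasiu [GV], of how the dimensions of the automorphism group schemes of truncations grow with the level. They reach the level torsion through auxiliary invariants, the endomorphism numbers.

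We borrow three ideas.

- The use of (ii) as an intermediate statement is Nie's. Over $k[[\epsilon]]$, for $\mathbf{GL}_M$ and congruence ideals, he proves (i) $\Rightarrow$ (ii) by means of the Bruhat decomposition and a Moy–Prasad filtration, and (ii) $\Rightarrow$ (iii) by an induction on systems of additive polynomial equations [Ni].
- Counting dimensions of orbits of a group with unipotent identity component, and using that automorphisms are open among endomorphisms, come from [GV, Thm. 2 and Subsect. 2.1]. For $F$-crystals see [Xi].
- The series in the easy half of Proposition 3.1 are those of [Va2] and [LNV, Lem. 8.6].

The present proof is short for two reasons. First, we compare an orbit directly with the image of $\phi-1$, and we read unipotence off characteristic polynomials. This gives both directions of (i) $\Leftrightarrow$ (ii) at once, for every $\mathfrak g$. Second, we prove (ii) $\Rightarrow$ (iii) by comparing coefficients of the characters of $W(\mathbb F_{p^m})$, an argument which to our knowledge is new. Beyond linear algebra, Section 3 uses only the slope decomposition and the textbook facts of Subsection 2.3.

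**1.4. Minimal $p$-divisible groups.** If $(M,\phi)$ is the Dieudonné module of $D$, one puts $\ell_D:=\ell_{\mathbf{GL}_M}$. For a permutation $\pi$ of $\{1,\dots,r\}$, let $C_\pi$ be the $p$-divisible group whose Dieudonné module has a basis $e_1,\dots,e_r$ with $\phi(e_i)=pe_{\pi(i)}$ for $i\le d$ and $\phi(e_i)=e_{\pi(i)}$ for $i>d$. For $q\ge1$ write $\phi^q(e_i)=p^{\eta_q(i)}e_{\pi^q(i)}$. Let $\alpha(i)$ be the proportion of indices $\le d$ in the cycle of $\pi$ through $i$.

As in [Va2, Def. 1.5.1], $\pi$ is *minimal* if $\eta_q(i)-\lfloor q\alpha(i)\rfloor\in\{0,1\}$ for all $q$ and $i$, and $D$ is *minimal* if $D\cong C_\pi$ for a minimal $\pi$. In Section 4 we derive the second main result of [Va2], in which the equivalence of (b) and (c) is due to Oort ([Oo1], [Oo2]).

**1.5. Main Theorem B.** *For $D\neq0$ the following conditions are equivalent:* **(a)** *$\ell_D\le1$;* **(b)** *$n_D\le1$;* **(c)** *$D$ is minimal.*

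## 2. Preliminaries

**2.1. Slopes.** We recall some consequences of Dieudonné's classification (see [De, Ch. IV]). As $i\to\infty$, the maps $\phi^i$ on $L_+$ and $\phi^{-i}$ on $L_-$ tend to $0$, uniformly on each lattice. The space $L_0$ is spanned by the elements of $L$ fixed by $\phi$. Hence $O_+$, $O_0$, $O_-$ are lattices of $L_+$, $L_0$, $L_-$, and $O_0$ is a unital $W$-subalgebra of $\mathfrak g$. The inclusion $\phi(O_0)\subseteq O_0$ is an equality because the slopes are $0$. Therefore $O_0$ has a $W$-basis fixed by $\phi$.

**2.2. Characteristic polynomials.** For $x\in\mathfrak g$, let $\chi_x\in k[T]$ be the characteristic polynomial of $x$ on $M/pM$.

**(i)** We have $x\in\mathfrak g^\times$ if and only if $\chi_x(0)\ne0$, and then $x^{-1}\in W[x]$. This follows from the Cayley–Hamilton theorem.

**(ii)** If $\phi(x)\in\mathfrak g$, then $\chi_{\phi(x)}$ is obtained by applying $\sigma$ to the coefficients of $\chi_x$. Indeed, the matrix of $\phi(x)$ is conjugate over $W[\frac1p]$ to the image under $\sigma$ of the matrix of $x$.

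**(iii)** If $\mathfrak a$ is a topologically nilpotent two-sided ideal, then $\chi_x$ depends only on $x$ modulo $\mathfrak a$. Indeed, $\mathfrak a$ annihilates the composition factors of the $\mathfrak g$-module $M/pM$.

**2.3. Algebraic groups.** Varieties and affine algebraic groups over $k$ are reduced, possibly reducible, and identified with their $k$-points. We use the following facts (see [Sp]).

**(i)** All components of an algebraic group have the same dimension. The dimension of an orbit is the codimension of the stabilizer. The image of a homomorphism is closed, and its dimension is the codimension of the kernel.

**(ii)** (Kostant–Rosenlicht, [Sp, Prop. 2.4.14].) The orbits of a unipotent group acting on an affine variety are closed.

**(iii)** (Lang, [Sp, Thm. 4.4.17].) In a connected algebraic group defined over $\mathbb F_p$, every element is of the form $h^{-1}\sigma(h)$.

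## 3. The proof of the Main Theorem A

Subsection 3.1 treats the additive equation. Subsections 3.2 and 3.3 compare it with the multiplicative one and prove Theorem 1.3.1. The Main Theorem A is deduced in Subsections 3.4 and 3.5.

**3.1. Proposition.** *An element $x\in\mathfrak g$ lies in $O$ if and only if $Wx\subseteq(\phi-1)(\mathfrak g)$.*

*Proof:* For the "only if" part it suffices to solve $\phi(u)-u=x$ with $u\in\mathfrak g$ when $x$ lies in one of the three summands of $O$. If $x\in O_+$, take $u=-\sum_{i\ge0}\phi^i(x)$. If $x\in O_-$, take $u=\sum_{i\ge1}\phi^{-i}(x)$. If $x\in O_0$, use a basis of $O_0$ fixed by $\phi$ and the surjectivity of $\sigma-1:W\to W$.

Conversely, assume that $Wx\subseteq(\phi-1)(\mathfrak g)$. We claim that for each $m\ge1$ there is an element $v$ such that
$$x=\phi^m(v)-v\qquad\text{and}\qquad v,\phi(v),\dots,\phi^m(v)\in\mathfrak g.\tag{1}$$
The subring $\Lambda:=W(\mathbb F_{p^m})$ of $W$ is a free $\mathbb Z_p$-module of rank $m$, and $\phi-1$ is $\mathbb Z_p$-linear. So there is a $\mathbb Z_p$-linear map $u:\Lambda\to\mathfrak g$ with $\phi(u(t))-u(t)=tx$ for all $t\in\Lambda$.

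The maps $\sigma^0,\dots,\sigma^{m-1}$ form a $W$-basis of $\operatorname{Hom}_{\mathbb Z_p}(\Lambda,W)$, because modulo $p$ they are distinct embeddings $\mathbb F_{p^m}\to k$, hence linearly independent. Thus $u(t)=\sum_{i=0}^{m-1}\sigma^i(t)w_i$ for some $w_i\in\mathfrak g$, and
$$\sum_{i=0}^{m-1}\sigma^{i+1}(t)\,\phi(w_i)-\sum_{i=0}^{m-1}\sigma^i(t)\,w_i=tx\qquad(t\in\Lambda).$$
As $\sigma^m=\sigma^0$ on $\Lambda$, comparing coefficients gives $w_i=\phi(w_{i-1})$ for $0<i<m$ and $\phi(w_{m-1})-w_0=x$. So $v:=w_0$ satisfies (1).

Next we choose $a\ge1$ so large that:

- for all $y\in\mathfrak g$ and $i\ge a$, both $\phi^i(y_+)$ and $\phi^{-i}(y_-)$ lie in $\mathfrak g$;
- $O_0=\bigcap_{i=0}^a\phi^{-i}(\mathfrak g\cap L_0)$.

This is possible by Subsection 2.1; for the second property, note that $(\mathfrak g\cap L_0)/O_0$ has finite length. Take $v$ as in (1) with $m=3a$. The first property, applied to $y=v$ and to $y=\phi^{3a}(v)$, gives
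$$\phi^i(v_+)\in\mathfrak g\ \text{ for } i\ge a,\qquad\phi^i(v_-)\in\mathfrak g\ \text{ for } i\le2a.\tag{2}$$
By (1) and (2) we have $\phi^i(v_0)\in\mathfrak g$ for $a\le i\le2a$. Hence $\phi^a(v_0)\in O_0$ by the second property, and so $\phi^i(v_0)\in O_0$ for all $i\in\mathbb Z$.

It follows that for $0\le i\le3a$ the sum $\phi^i(v_+)+\phi^i(v_-)$ lies in $\mathfrak g$. By (2) one of its two terms lies in $\mathfrak g$, hence both do. Thus $\phi^i(v_+)\in\mathfrak g$ for all $i\ge0$, and $\phi^i(v_-)\in\mathfrak g$ for all $i\le3a$. This shows that $v$ and $\phi^{3a}(v)$ lie in $O$. By (1), so does $x$. $\square$

**3.2. Lemma.** *If $p^s\mathfrak g\subseteq pO$, then every element of $1+p^s\mathfrak g$ is $\phi$-trivial.*

*Proof:* Let $x\in p^s\mathfrak g$ and $h_0:=1$. Given $h_j\in p^j\mathfrak g$, we have $h_jx\in p^{j+1}O$. By Proposition 3.1 there is $h_{j+1}\in p^{j+1}\mathfrak g$ with $\phi(h_{j+1})-h_{j+1}=h_jx$. The sum $h:=\sum_{j\ge0}h_j\in1+p\mathfrak g$ is a unit and satisfies $\phi(h)-h=hx$. Thus $1+x=h^{-1}\phi(h)$. $\square$

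**3.3. Proof of 1.3.1.** Proposition 3.1 gives (ii) $\Leftrightarrow$ (iii). To prove (i) $\Leftrightarrow$ (ii), we fix $s\ge1$ with $p^s\mathfrak g\subseteq\mathfrak a\cap pO$, and $b\ge0$ with $p^b\phi(\mathfrak g)\subseteq\mathfrak g$.

**3.3.1. Coordinates.** Put
$$R:=\mathfrak g/p^{b+s}\mathfrak g,\qquad S:=\mathfrak g/p^s\mathfrak g,\qquad X:=\mathfrak a/p^s\mathfrak g\subseteq S.$$
Choose a basis of $\mathfrak g$ adapted to the sublattice $\mathfrak a$. Witt coordinates with respect to this basis make $R$ an affine space over $k$. We make $S$ an affine space by identifying it with the coordinate subspace $p^bR$ via multiplication by $p^b$. In other words, the coordinates on $S$ are the $p^b$-th powers of its Witt coordinates.

The ring operations of $R$ and $S$ and the reduction $R\to S$ are then morphisms. The open set $R^\times=\{h\mid\chi_h(0)\ne0\}$ is an affine algebraic group. The subset $X$ is a coordinate subspace of $S$, so it is an irreducible affine variety.

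The map $p^b\phi$ induces a morphism $R\to R$. The inverse image of $p^bR$ is closed, and it consists of the classes of those $h\in\mathfrak g$ with $\phi(h)\in\mathfrak g$. On this closed set, $h\mapsto\phi(h)\bmod p^s\mathfrak g$ is therefore a well-defined morphism to $S$.

**3.3.2. An image and an orbit.** Consider the closed subrings $E'\subseteq E$ of $R$ given by
$$E:=\{h\in\mathfrak g\mid\phi(h)-h\in\mathfrak a\}/p^{b+s}\mathfrak g,\qquad E':=\{h\in\mathfrak g\mid\phi(h)-h\in p^s\mathfrak g\}/p^{b+s}\mathfrak g.$$
The map $\delta:=\phi-1:E\to X$ is a homomorphism of additive algebraic groups with kernel $E'$. As $p^s\mathfrak g\subseteq O\subseteq(\phi-1)(\mathfrak g)$, we have
$$\text{(ii)}\iff\delta(E)=X.\tag{3a}$$

Put $H:=E\cap R^\times$ and $H':=E'\cap R^\times$. These are closed subgroups of $R^\times$. Indeed, if $h\in\mathfrak g^\times$ and $\phi(h)\in\mathfrak g$, then $\phi(h)\in\mathfrak g^\times$ by Subsection 2.2, and $\phi(h^{-1})-h^{-1}=\phi(h)^{-1}(h-\phi(h))h^{-1}$. The group $H$ acts on $1+X$ by $h\cdot g:=hg\phi(h)^{-1}$, and the stabilizer of $1$ is $H'$. Let $Y$ be the orbit of $1$. We check that
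$$\text{(i)}\iff Y=1+X.\tag{3b}$$
If $g\in1+\mathfrak a$ equals $h^{-1}\phi(h)$, then $\phi(h)-h=h(g-1)\in\mathfrak a$. So the class of $h$ lies in $H$ and moves the class of $g$ to $1$. Conversely, if the class of $g$ lies in $Y$, then $hg\phi(h)^{-1}\in1+p^s\mathfrak g$ for some $h\in\mathfrak g^\times$. By Lemma 3.2 this element equals $f^{-1}\phi(f)$ for some $f\in\mathfrak g^\times$, and so $g=(fh)^{-1}\phi(fh)$.

**3.3.3. End of the proof of 1.3.1.** The sets $H$ and $H'$ are non-empty and open in the additive algebraic groups $E$ and $E'$. Thus 2.3 (i) shows that $\delta(E)$ is closed in $X$ and that
$$\dim Y=\dim H-\dim H'=\dim E-\dim E'=\dim\delta(E).\tag{4}$$

We show that $Y$ is closed as well. For $h\in H$, properties 2.2 (ii) and (iii) give $\sigma(\chi_h)=\chi_{\phi(h)}=\chi_h$, so $\chi_h\in\mathbb F_p[T]$. The morphism $h\mapsto\chi_h$ thus takes finitely many values on $H$. On the identity component $H^0$ it is therefore constant, equal to $(T-1)^r$. Hence for $h\in H^0$ we have $h^{p^r}\equiv1$ modulo $p\operatorname{End}(M)\cap\mathfrak g=p\mathfrak g$, and the order of $h$ in $R^\times$ is a power of $p$. So $H^0$ is unipotent. As $Y$ is a finite union of $H^0$-orbits, it is closed in $1+X$ by 2.3 (ii).

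A closed subset of an irreducible variety is the whole variety if and only if it has full dimension. By (4), the right-hand sides of (3a) and (3b) are therefore equivalent. This proves Theorem 1.3.1. $\square$

**3.4. Proof of 1.3 (a).** For $n\ge1$, Theorem 1.3.1 with $\mathfrak a=p^n\mathfrak g$ gives
$$n_G\le n\iff p^n\mathfrak g\subseteq O\iff\ell_G\le n.$$
Thus $n_G$ exists and $\max\{1,n_G\}=\max\{1,\ell_G\}$. It remains to show that $\ell_G=0$ implies $n_G=0$.

Let $\ell_G=0$. Then $\mathfrak g=O$, and the two-sided ideal $\mathfrak a$ generated by $O_+$, $O_-$, and $p$ is topologically nilpotent. Let $g\in\mathfrak g^\times$. Its component $g_0\in O_0$ is congruent to $g$ modulo $\mathfrak a$, so $g_0\in O_0^\times$ by 2.2 (i) and (iii).

The algebraic group $(O_0/pO_0)^\times$ is open in an affine space, hence connected. By Subsection 2.1 it is defined over $\mathbb F_p$, with Frobenius map $\phi$. Lang's theorem provides $h\in O_0^\times$ with $hg_0\phi(h)^{-1}\in1+pO_0$. Then $hg\phi(h)^{-1}\in1+\mathfrak a$. This element is $\phi$-trivial by Theorem 1.3.1, since $\mathfrak a\subseteq O$. Hence $g$ is $\phi$-trivial, and $n_G=0$. $\square$

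**3.5. Proof of 1.3 (b).** Let $\mathfrak g=\operatorname{End}(M)$. By (a), we only need to show that $n_G=0$ implies $\ell_G=0$. By the theory of elementary divisors, there are bases $(e_i)$ and $(f_i)$ of $M$, indexed by $\mathbb Z/r\mathbb Z$, and integers $a_i$ such that $\phi(e_i)=p^{a_i}f_i$. Define $g,g'\in\mathfrak g^\times$ by $g(f_i)=e_i$ and $g'(f_i)=e_{i+1}$. The slopes of $g\phi$ are the $a_i$, while $g'\phi$ has the single slope $\frac1r\sum_ia_i$.

If $n_G=0$, then $(M,g\phi)\cong(M,\phi)\cong(M,g'\phi)$, so all the $a_i$ are equal. Thus $\phi(M)=p^{a_0}M$ and $\phi(\mathfrak g)=\mathfrak g$. This gives $L=L_0$ and $O=O_0=\mathfrak g$, whence $\ell_G=0$. The Main Theorem A is proved. $\square$

## 4. On the Main Theorem B

In this section $(M,\phi)$ is the Dieudonné module of $D$ and $\mathfrak g=\operatorname{End}(M)$. As in [Va2], we pass to $p$-divisible groups by means of two earlier results, neither of which was used above.

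**(i)** We have $n_D=n_{\mathbf{GL}_M}$ ([Va1, Lem. 3.2.2 and Cor. 3.2.3] or [NV, Thm. 2.2 (a)]).

**(ii)** There is a permutation $\pi$ with $D[p]\cong C_\pi[p]$ (Kraft's classification; see [Mo, Subsect. 2.1]).

**4.1. The proof of the Main Theorem B.** By (i) and Theorem 1.3 (b) we have $n_D=\ell_D$, so 1.5 (a) and 1.5 (b) are equivalent. If $n_D\le1$, then (ii) gives $D\cong C_\pi$ for some $\pi$. It therefore suffices to show that $\ell_{C_\pi}\le1$ if and only if $\pi$ is minimal.

Let $e_{i,j}\in\operatorname{End}(M)$ be the matrix unit that takes $e_j$ to $e_i$. It lies in $L_+$, $L_0$, or $L_-$ according to the sign of $\alpha(i)-\alpha(j)$. For $q\ge1$ we have
$$\phi^q(e_{i,j})=p^{\eta_q(i)-\eta_q(j)}e_{\pi^q(i),\pi^q(j)},\qquad\phi^{-q}(e_{\pi^q(j),\pi^q(i)})=p^{\eta_q(i)-\eta_q(j)}e_{j,i}.$$
Hence the condition $\ell_{C_\pi}\le1$, which says that all $pe_{i,j}$ lie in $O$, is equivalent to
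$$\eta_q(j)\le\eta_q(i)+1\quad\text{for all }q\ge1\text{ and all }i,j\text{ with }\alpha(j)\le\alpha(i).\tag{5}$$
If $\pi$ is minimal and $\alpha(j)\le\alpha(i)$, then $\eta_q(j)\le\lfloor q\alpha(j)\rfloor+1\le\lfloor q\alpha(i)\rfloor+1\le\eta_q(i)+1$. So (5) holds.

Conversely, assume (5). As $i$ runs through one cycle of $\pi$, the integers $\eta_q(i)$ differ from one another by at most $1$, and their mean is $q\alpha(i)$. Their minimum is therefore $\lfloor q\alpha(i)\rfloor$, and $\pi$ is minimal. $\square$
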